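# Exact pseudo spin Hamiltonians for modulated materials and the limit of their existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The projection of double-well local modes onto pseudo spins is carried out without approximation. For quartic wells and arbitrary competing harmonic couplings of total relative strength $\kappa<(\sqrt3-1)/3$, the signs of the modes obey at low temperatures an Ising Hamiltonian with exponentially decaying many-spin terms. It has the same phases, with the same space groups, as the lattice model. For small $\kappa$ this holds at all temperatures. The constant $(\sqrt3-1)/3$ is optimal: for every larger $\kappa$ there is a lattice model whose signs obey no summable Hamiltonian at low temperatures.

## I. Introduction

Structurally modulated crystals are described both by lattice models with continuous variables, such as the DIFFOUR model [1], and by pseudo spin models, such as the ANNNI [2] and DIS [3] models. Neubert, Pleimling and Siems [4] connected the two descriptions. They expand the displacements in symmetry-adapted local modes, keep the sign of each mode and replace its modulus by a single-well average. The last step is an approximation, and its error is not estimated. Moreover, a projection of this kind may lead to a distribution that has no Hamiltonian at all [5].

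The closest rigorous result is due to Külske [6]. He treated the ferromagnetic nearest neighbor $\Phi^4$ model, including a random field, with a randomized version of the sign. In the units introduced below, he obtained an Ising Hamiltonian for small $\kappa$ in the window $\mathrm{const}\cdot T\le\kappa\le\mathrm{const}\cdot T^{1/3}$. At fixed coupling this reaches neither $T\to0$ nor the disordered phase. An exact reduction is also known for wells built from two Gaussians [7]. Discretizations of compact spins have a Hamiltonian [8] and preserve the phases [9] if they are fine enough, but that criterion requires more discrete values as $T$ decreases.

The present paper treats the actual sign, arbitrary competing couplings and any number of modes per cell. It derives the exact Hamiltonian, bounds the error of the approximation in ref. [4], and finds the optimal coupling bound for the existence of a Hamiltonian at low temperatures. The main difficulty is that the susceptibility of a mode with fixed sign is not bounded uniformly in its neighbors as $T\to0$, so Dobrushin's uniqueness criterion fails. It is overcome by a moment estimate for two copies of the system.

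## II. Formulation in terms of signs and amplitudes

Let $x=(\mathbf n,p)$ label the relevant local modes, with $\mathbf n\in\mathbb Z^d$ and $p$ in a finite set. As in ref. [4], the local potential is of fourth order and the interaction is of second order. After the momenta have been integrated out,

$$
\mathcal H=\sum_xW(Q_x)-\sum_{\{x,y\}}J_{xy}Q_xQ_y,\qquad W(Q)=\tfrac14Q^4-\tfrac12Q^2 . \tag{1}
$$

The couplings join distinct modes. They are periodic, of finite range and of arbitrary sign. Their strength is

$$
\kappa=\max_x\sum_y|J_{xy}| .
$$

For a well $-aQ^2/2+uQ^4/4$, this means that couplings are measured in units of $a$ and the temperature $T=1/\beta$ in units of $a^2/u$. Pairs with $J_{xy}\ne0$ are called bonds, and distances are counted in bonds. A *state* is an infinite-volume Gibbs (DLR) measure carried by configurations of at most polynomial growth.

Write $Q_x=\sigma_xr_x$ with $\sigma_x=\pm1$ and $r_x\ge0$. At fixed $\sigma$ the amplitudes $r_x$ interact through $K_{xy}=J_{xy}\sigma_x\sigma_y$. The set of states of this amplitude model is denoted by $\mathcal G(K)$ or $\mathcal G(\sigma)$. Given all other amplitudes, $r_x$ has the law $\gamma_{f_x}$, where

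$$
\gamma_f(dr)=\frac{e^{-\beta[W(r)-fr]}}{z(f)}\,dr\quad(r\ge0),\qquad f_x=\sum_yK_{xy}r_y .
$$

Let $m(f)$ be the mean of $\gamma_f$, and let $m=m(0)$.

Put $f_*=\sqrt{2/27}$. For $f>-f_*$, the largest root $\rho=\rho(f)$ of $\rho^3-\rho=f$ satisfies $\rho^2>2/3$, and

$$
W(r)-fr-[W(\rho)-f\rho]=\tfrac14(r-\rho)^2\left[(r+\rho)^2+2\rho^2-2\right]. \tag{2}
$$

For $r\ge0$ the last bracket is at least $3\rho^2-2>0$, so $\rho$ is the global minimum. At $f=-f_*$ the point $r=0$ becomes a second minimum, and the amplitude can collapse.

The largest amplitude that the couplings sustain is $R=\sqrt{1+\kappa}$, the solution of $\rho(\kappa R)=R$. Collapse therefore becomes possible at $\kappa R=f_*$, that is, at

$$
\kappa_*=\frac{\sqrt3-1}{3}=0.2440\ldots
$$

The following two theorems show that this value governs the pseudo spin description.

**Theorem 1.** For every $\bar\kappa\in(0,\kappa_*)$ there is $T_0(\bar\kappa)>0$ such that the following holds for all couplings with $\kappa\le\bar\kappa$ and all $T\le T_0$. There is a Hamiltonian

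$$
\mathcal H_{\rm ps}(\sigma)=-\sum_{e=\{x,y\}}J_{xy}\sigma_x\sigma_y\Big[m^2+\sum_{n\ge0}a_{e,n}(\sigma)\Big], \tag{3}
$$

in which $a_{e,n}$ depends only on the signs within distance $n$ of the bond $e$, and

$$
|a_{e,n}|\le C(1+T)\,\theta^{\max(n,1)},\qquad \theta=\lambda\kappa\le\tfrac45 . \tag{4}
$$

The constants $C$ and $\lambda$ depend only on $\bar\kappa$. Taking signs is an affine bijection from the states of (1) onto the Gibbs measures of (3) at the same temperature, and it commutes with the space group.

There is also an absolute constant $\kappa_0>0$ such that, for $\kappa\le\kappa_0$, all of this holds at every $T>0$ with absolute constants $C$ and $\lambda$.

**Theorem 2.** Let $d\ge2$. In each of the following cases and at all sufficiently low temperatures, no state of (1) has a sign distribution that is Gibbsian for an absolutely summable interaction:

(a) a suitable periodic ferromagnetic model of finite range, which exists for every prescribed $\kappa>\kappa_*$;

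(b) the nearest neighbor ferromagnet with one mode per cell, for every $\kappa>1-1/\sqrt2=0.2928\ldots$

## III. Fluctuations of the amplitudes at fixed signs

In this section $K$ is any symmetric coupling of finite range whose absolute row sums are at most $\bar\kappa>0$. Periodicity is not required. Finite systems are included by setting $K=0$ outside a finite set.

### A. A priori bounds

The first bound is of a standard type [10]. For each $\ell>0$, Young's inequality and the monotonicity of $\gamma_f$ in $f$ give

$$
\gamma_f(e^{\ell r^2})\le e^{C(1+|f|^{4/3})}\le C'e^{\ell f^2/2\bar\kappa^2}.
$$

Consider a finite volume $\Lambda$ with fixed boundary values, and put $u_x=\ln\langle e^{\ell r_x^2}\rangle$. Since $f_x^2\le\bar\kappa\sum_y|K_{xy}|r_y^2$, Hölder's inequality yields

$$
u_x\le \ln C'+\sum_y\frac{|K_{xy}|}{2\bar\kappa}\,u_y .
$$

The coefficients sum to at most $1/2$. On iteration, the contribution of polynomially growing boundary values vanishes as $\Lambda$ increases. Truncating the exponential and averaging over the boundary values gives

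$$
\sup_x\nu(e^{\ell r_x^2})\le C(\ell,T,\bar\kappa)\qquad\text{for all }\nu\in\mathcal G(K). \tag{5}
$$

The same bound holds on tori. It has three consequences.

- Finite-volume measures with free or periodic boundary conditions, or with boundary values drawn from a state, have limit points. All these limit points are states.
- Along sequences obeying (5), expectations converge also for continuous local functions bounded by the exponential of a quadratic form.
- If $K$ and $K'$ differ on finitely many bonds, reweighting by $\exp[\beta\sum(K'-K)_{xy}r_xr_y]$ maps $\mathcal G(K)$ bijectively onto $\mathcal G(K')$.

### B. A single mode

Fix $f_0>-f_*$ and put

$$
\chi=\frac1{3\rho(f_0)^2-1},\qquad \bar\rho(f)=\rho(\max(f,f_0)),\qquad \xi=\frac{r-\bar\rho(f)}{\sqrt T}.
$$

The function $\bar\rho$ has Lipschitz constant $\chi$. For small $T$, the law $\gamma_f$ has two properties.

**(S1)** For $f\ge f_0$, each moment of $\xi$ is bounded uniformly in $f$. As $T\to0$, it converges uniformly in $f$ to the moment of a centered Gaussian of variance $v_f=(3\rho^2-1)^{-1}\le\chi$.

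Indeed, by (2) the variable $\zeta=\xi/\sqrt{v_f}$ has density proportional to $e^{-q\zeta^2/2}$, where $q$ is the last bracket of (2) divided by $6\rho^2-2$. This $q$ has a positive lower bound and tends to 1 on bounded sets of $\zeta$, both uniformly in $f$. The lower end of the range of $\zeta$ tends uniformly to $-\infty$. Dominated convergence gives the claim.

**(S2)** For $f<f_0$, the positive part $\xi_+$ has bounded moments, because $\gamma_f$ is stochastically smaller than $\gamma_{f_0}$. In addition, $\xi\ge-\rho(f_0)/\sqrt T$.

### C. Two copies

Take $\nu,\nu'\in\mathcal G(K)$ and independent configurations $r,r'$ with these laws. Denote the expectation by $E$, and define

$$
\Delta_x=\frac{r_x-r_x'}{\sqrt{2T}},\qquad Y_x=c+\Delta_x^2\quad(c>0).
$$

For a finite set $A$, let $P_A$ be the probability measure obtained by reweighting with $\prod_{x\in A}Y_x$. Its expectation is $E_A$.

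**Lemma.** Assume one of the following:

- (A) $\bar\kappa<\kappa_*$ and $T\le T_0(\bar\kappa)$;
- (B) $K\ge0$, all row sums equal $\bar\kappa$, and $T\le T_0(\bar\kappa)$;
- (C) $\bar\kappa=\kappa_0$ and $T$ is arbitrary.

Then there are constants $c,\lambda,C$, depending only on $\bar\kappa$, such that $\lambda\bar\kappa\le4/5$ and, for all $A$ and $y$,

$$
E\prod_{x\in A}Y_x\le\lambda^{|A|},\qquad E_A(r_y^2+r_y'^2)\le C(1+T). \tag{6}
$$

*Proof.* The factors can be introduced one at a time, so the first bound follows from $E_AY_x\le\lambda$ for all $x\notin A$. The suprema over $x$ that occur below are finite by (5).

Under $P_A$, condition on all amplitudes except $r_x$ and $r_x'$. This pair then has the law $\gamma_{f_x}\otimes\gamma_{f'_x}$, with average $\langle\cdot\rangle$, if $x\notin A$. If $x\in A$, it has this law reweighted by $Y_x$, with average $\langle\cdot\rangle_Y$.

Consider first (A) and (B). Put $c=1/(6\bar\kappa)$ and $R=\sqrt{1+\bar\kappa}$, and choose $f_0$ as follows.

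- In case (A), take $f_0\in(-f_*,-\bar\kappa R)$. Then $\chi<1$.
- In case (B), take $f_0$ slightly below $\bar\kappa R$. Then $\chi$ is close to $1/(2+3\bar\kappa)$.

In both cases $\bar\kappa\chi\le1/3$. Decompose

$$
\Delta_x=\alpha_x+\eta_x,\qquad \alpha_x=\frac{\bar\rho(f_x)-\bar\rho(f'_x)}{\sqrt{2T}},\qquad\eta_x=\frac{\xi_x-\xi'_x}{\sqrt2}.
$$

The term $\alpha_x$ is fixed by the conditioning, and

$$
|\alpha_x|\le\chi\sum_y|K_{xy}||\Delta_y| . \tag{7}
$$

*Step 1: the reweighting costs at most a power of $T$.* In the norms of $\langle\cdot\rangle$, (S1) and (S2) give $\|\eta\|_4\le CT^{-1/2}$. Also $\|\alpha+\eta\|_4\le\|\alpha+\eta\|_2+2\|\eta\|_4$. Hence $\|Y\|_2\le2\langle Y\rangle+C/T$. Since $\langle Y\rangle\ge c$, the Cauchy–Schwarz inequality gives

$$
\langle F\rangle_Y\le CT^{-1}\langle F^2\rangle^{1/2}\qquad(F\ge0), \tag{8}
$$

for all values of the fields.

*Step 2: fields below $f_0$ are rare.* From now on, norms refer to $P_A$. By (8), (S1) and (S2),

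$$
\|(r_x-\bar\rho(f_x))_+\|_8\le CT^{3/8}.
$$

Moreover,

$$
(\bar\rho(f_x)-R)_+\le\frac1{2+3\bar\kappa}\sum_y|K_{xy}|(r_y-R)_+ .
$$

Thus $M=\sup_x\|(r_x-R)_+\|_8$ satisfies $M\le M/3+CT^{3/8}$, and so $M\le CT^{3/8}$. The same holds for $r'$. This proves the second bound in (6).

In case (A), $f_x\ge-\bar\kappa R-\sum_y|K_{xy}|(r_y-R)_+$. Markov's inequality gives

$$
P_A(f_x<f_0\ \text{or}\ f'_x<f_0)\le CT^3 . \tag{9}
$$

In case (B) all fields are nonnegative. Then (S1), applied with threshold 0, and (8) give $\|r_x-\rho(f_x)\|_8\le CT^{3/8}$. The function $\rho$ is concave on $[0,\infty)$, with $\rho(0)=1$ and $\rho(\bar\kappa R)=R$. Therefore

$$
(R-\rho(f_x))_+\le\frac{R-1}{\bar\kappa R}\sum_yK_{xy}(R-r_y)_+ .
$$

The coefficients sum to $1-1/R<1$, so $\sup_x\|(R-r_x)_+\|_8\le CT^{3/8}$. Since $f_x\ge\bar\kappa R-\sum_yK_{xy}(R-r_y)_+$, the bound (9) follows again.

*Step 3: second moments.* The $o(1)$ terms below refer to $T\to0$ and are uniform in $K,\nu,\nu',A$ and $x$.

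Suppose that both fields are at least $f_0$. By (S1), the first four moments of $\eta$ are $0,v,0,3v^2$ up to $o(1)$, with $v\le\chi$. Hence, uniformly in $\alpha$,

$$
\langle\eta^2\rangle_Y=\frac{(c+\alpha^2)v+3v^2}{c+\alpha^2+v}+o(1)\le3\chi+o(1).
$$

For all other fields, (8) gives $\langle\eta^2\rangle_Y\le CT^{-2}$. By (9), they contribute only $O(T)$ to $E_A\eta_x^2$. Consequently $E_A\eta_x^2\le3\chi+o(1)$ for every $x$, and $E_A\eta_x^2\le\chi+o(1)$ for $x\notin A$.

Let $S=\sup_x\|\Delta_x\|_2$. By (7), $\|\alpha_x\|_2\le S/3$. Thus $S\le S/3+\sqrt{3\chi}+o(1)$, which gives

$$
S^2\le\tfrac{27}4\chi+o(1).
$$

For $x\notin A$, the cross term $E_A(\alpha_x\eta_x)$ is $o(1)$. Indeed, $\langle\eta\rangle=o(1)$ outside the event in (9), and that event contributes at most $CT^{-1/2}\,S\,T^{3/2}$. Therefore

$$
E_AY_x\le c+\frac{S^2}9+\chi+o(1)\le c+\frac74\chi+o(1)\le\frac3{4\bar\kappa}+o(1).
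$$

This proves the lemma in cases (A) and (B), with $\lambda=4/(5\bar\kappa)$.

*Step 4: case (C).* Take $\kappa_0\le1/5$ and $c=5/6$. Temperatures up to $T_0(1/5)$ are covered by (A), with $\lambda=4$.

For higher temperatures, use $m(f)$ in place of $\bar\rho(f)$. On $[0,\infty)$, $W$ is the sum of a bounded function and a function with second derivative at least 1. The bounded part changes $\gamma_f$ by a factor that is bounded above and below, uniformly for $T\ge T_0(1/5)$. For the convex part, the centered absolute moments are at most those of a Gaussian of variance $T$ [11].

Hence every moment of $\xi=(r-m(f))/\sqrt T$ is bounded by an absolute constant. So is $m'(f)=\gamma_f(\xi^2)$, and (7) holds with an absolute constant in place of $\chi$. Now $\langle\eta\rangle=0$, and

$$
\langle\eta^2\rangle_Y\le\frac{(c+2\alpha^2)\langle\eta^2\rangle+2\langle\eta^4\rangle}{c+\alpha^2}\le C .
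$$

In the same way $\langle\xi^2\rangle_Y\le C$. It follows that

$$
S\le C\kappa_0S+C,\qquad \sup_x\|r_x\|_2\le C\kappa_0\sup_x\|r_x\|_2+C(1+\sqrt T),
$$

where $m(0)\le C(1+\sqrt T)$ has been used. For small $\kappa_0$ this gives (6) with an absolute $\lambda$. A further reduction of $\kappa_0$ ensures $\lambda\kappa_0\le4/5$. ∎

### D. Uniqueness and decay of correlations

The two copies are now compared by exchanging their values, as in the methods of duplicated variables [12] and cluster swapping [13].

Condition on all amplitudes outside a finite set $\Lambda$, and on the unordered pairs $\{r_x,r_x'\}$ inside it. With $\bar r=(r+r')/2$,

$$
\beta(r_xr_y+r'_xr'_y)=2\beta\bar r_x\bar r_y+\Delta_x\Delta_y .
$$

The signs $\varepsilon_x$ of $\Delta_x$ therefore form an Ising model with dimensionless couplings $K_{xy}|\Delta_x\Delta_y|$. Three classical facts apply to it.

1. The modulus of any spin correlation is at most its value in the ferromagnet with the absolute values of the couplings and plus boundary spins [14].
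2. In that ferromagnet, the expectation of a product of an odd number of spins is at most the sum of their magnetizations. In the random cluster representation [15], one of these spins must be connected to the boundary.
3. A ferromagnetic pair correlation is at most the sum, over self-avoiding paths joining the two spins, of the product of the couplings along the path [16]. The boundary may be treated as one spin.

Let $F$ be a bounded local function. Then $F(r)-F(r')$ is odd in $\varepsilon$, so it is a finite combination of odd products with bounded coefficients. A path $\omega$ of $k$ bonds has weight at most

$$
C\prod_{e\in\omega}|K_e|\prod_{x\in\omega}Y_x .
$$

By (6), the expected total weight of all such paths from a given site is at most $C\lambda(\lambda\bar\kappa)^k$. The relevant paths must reach the boundary of $\Lambda$. Letting $\Lambda$ increase gives $\nu(F)=\nu'(F)$. Thus **$\mathcal G(K)$ has exactly one element in cases (A), (B) and (C).**

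For a finite system, take $\nu'=\nu$. Then

$$
\beta\,\mathrm{Cov}(r_xr_y,\,r_zr_w)=E\big[(\bar r_x\Delta_y+\bar r_y\Delta_x)(\bar r_z\Delta_w+\bar r_w\Delta_z)\big].
$$

Facts 1 and 3, together with both bounds in (6), yield

$$
\beta\,|\mathrm{Cov}(r_xr_y,\,r_zr_w)|\le C(1+T)\sum_\omega\lambda^{|\omega|+1}\prod_{e\in\omega}|K_e| . \tag{10}
$$

Here $\omega$ runs over the self-avoiding paths from $\{x,y\}$ to $\{z,w\}$, including those of length zero, and $|\omega|$ is the number of bonds.

## IV. Derivation of the pseudo spin Hamiltonian and relation to other models

Assume the hypotheses of Theorem 1. Case (A) or (C) then applies to $K=J\sigma\sigma$ for every $\sigma$, and it still applies when any couplings are reduced in modulus.

Let $Z_\Lambda(\sigma)$ be the integral over the amplitudes in $\Lambda$, with free boundary conditions. Switching on the couplings gradually gives the identity

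$$
Z_\Lambda(\sigma)=z(0)^{|\Lambda|}\exp\Big[\beta\sum_{e\subset\Lambda}K_e\,\Gamma^\Lambda_e(\sigma)\Big],\qquad
\Gamma_e^\Lambda(\sigma)=\int_0^1\langle r_xr_y\rangle_{\Lambda,uK}\,du , \tag{11}
$$

where $e=\{x,y\}$.

Consider a set of bonds whose ends all lie at distance at least $n$ from $e$. Multiply their couplings by a common parameter that runs from 1 to 0. The derivative of $\langle r_xr_y\rangle$ with respect to this parameter is a sum of the covariances in (10), weighted with $K_{zw}$. Removing these bonds therefore changes $\Gamma_e^\Lambda$ by at most

$$
C(1+T)\sum_{k\ge n}(\lambda\kappa)^{k+1}\le5C(1+T)\,\theta^{n+1}. \tag{12}
$$

Let $\Lambda_n(e)$ be the set of modes within distance $n$ of $e$. Define

$$
a_{e,0}=\Gamma_e^{\Lambda_0(e)}-m^2,\qquad a_{e,n}=\Gamma_e^{\Lambda_n(e)}-\Gamma_e^{\Lambda_{n-1}(e)}\quad(n\ge1). \tag{13}
$$

Without bonds, $\langle r_xr_y\rangle=m^2$. Hence (12) proves (4), and it shows that $\Gamma_e^\Lambda$ converges to the bracket in (3). Since $|\Lambda_n(e)|$ grows polynomially, the interaction (3) is absolutely summable.

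Let $\nu_\sigma$ be the unique element of $\mathcal G(\sigma)$. Uniqueness and (5) make it continuous in $\sigma$. Let $\sigma^x$ denote $\sigma$ with the sign at $x$ reversed. Then

$$
\frac{Z_\Lambda(\sigma^x)}{Z_\Lambda(\sigma)}=\langle e^{-2\beta r_xf_x}\rangle_{\Lambda,K}\longrightarrow\nu_\sigma(e^{-2\beta r_xf_x}).
$$

The same limit can be taken in (11). By (12), a bond at distance $n\ge1$ from $x$ contributes $O(\theta^n)$ to the logarithm of the ratio, uniformly in $\Lambda$. Dominated convergence gives

$$
\nu_\sigma(e^{-2\beta r_xf_x})=e^{-\beta[\mathcal H_{\rm ps}(\sigma^x)-\mathcal H_{\rm ps}(\sigma)]}. \tag{14}
$$

The term $m^2$ in (3) is the pair Hamiltonian of ref. [4], in which each modulus is replaced by its single-well average. It is the ANNNI Hamiltonian for competing axial couplings, and the DIS Hamiltonian for two modes with an antisymmetric coupling. By (4), the relative error of this approximation on each bond is $O(\kappa)$, uniformly for $T\le1$ and in the range of the couplings. Equations (11) and (13) give all corrections as finite-dimensional integrals.

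Modes with different barrier heights are covered as well. Replacing $W(Q_x)$ by $w_xW(Q_x)$, with periodic $w_x\ge1$, changes $(T,f)$ into $(T/w_x,f/w_x)$ in the single-mode law. This only reduces the fields and fluctuations estimated in case (A). In case (C) the constants now depend on $\max_x w_x$. The factor $m^2$ becomes the product of the two single-well averages.

## V. Symmetry of the phases

Let $\mu$ be a state of (1), with sign distribution $\tilde\mu$. Given all signs, the law of the amplitudes belongs to $\mathcal G(\sigma)$ almost surely. Therefore

$$
\mu=\int\tilde\mu(d\sigma)\,\nu_\sigma , \tag{15}
$$

and $\tilde\mu$ determines $\mu$.

The image of $\mu$ under $Q_x\to-Q_x$ has density $e^{-2\beta r_xf_x}$ with respect to $\mu$. Averaging over the amplitudes shows that the corresponding flip density of $\tilde\mu$ is (14). This is the Gibbs condition for $\mathcal H_{\rm ps}$.

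Conversely, let $\tilde\mu$ be a Gibbs measure of $\mathcal H_{\rm ps}$, and define $\mu$ by (15). It has polynomial growth by (5). By Sec. III A, $\nu_{\sigma^x}$ is obtained from $\nu_\sigma$ by multiplying with $e^{-2\beta r_xf_x}$ and dividing by (14). Hence $\mu$ has the flip density $e^{-2\beta r_xf_x}$. It also gives $r_x$ the conditional law $\gamma_{f_x}$. These two properties are the Gibbs conditions for (1).

The correspondence is thus an affine bijection. In particular, it maps pure phases onto pure phases.

Consider a space group operation that permutes the modes, possibly with changes of sign, and leaves (1) invariant. It merely permutes the couplings $K_{xy}$ and the sets $\Lambda_n(e)$. It therefore leaves (3) invariant and commutes with (15). This completes the proof of Theorem 1. ∎

A phase of the crystal and its pseudo spin image consequently have the same space group, whatever the period of the modulation. The mean displacements are recovered from

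$$
\mu(Q_x)=\int\tilde\mu(d\sigma)\,\sigma_x\,\nu_\sigma(r_x).
$$

## VI. Breakdown of the pseudo spin formalism

The proof of Theorem 2 uses a known mechanism for the loss of the Gibbs property [5]: a phase transition of the eliminated variables at fixed values of the retained ones. Throughout this section $J\ge0$, all row sums equal $\kappa$, and $T$ is small.

### A. A Hamiltonian forces uniqueness of the amplitudes

Suppose that the sign distribution $\tilde\mu$ of some state $\mu$ is Gibbsian for an absolutely summable interaction. Its flip densities $o_x(\sigma)$ are then continuous.

For $\Lambda$ containing $x$ and its neighbors, the ratio of cylinder probabilities satisfies

$$
\frac{\tilde\mu(\sigma^x_\Lambda)}{\tilde\mu(\sigma_\Lambda)}=\mu\big(e^{-2\beta r_xf_x}\,\big|\,\sigma_\Lambda\big).
$$

As $\Lambda$ increases, the left side tends to $o_x(\sigma)$ for every $\sigma$. The conditional measures on the right are mixtures of amplitude states. They obey (5), and their limit points belong to $\mathcal G(\sigma)$. If $\mathcal G(\sigma)$ consists of a single state $\nu_\sigma$, it follows that

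$$
o_x(\sigma)=\nu_\sigma(e^{-2\beta r_xf_x})=\nu_\sigma(g(f_x)),\qquad g(f)=\frac{z(-f)}{z(f)} . \tag{16}
$$

The function $g$ is strictly decreasing.

Now fix any $\sigma$. Let $\sigma^{L,\pm}$ agree with $\sigma$ in a box of size $L$ and equal $\pm1$ outside it. The two constant sign patterns have a unique amplitude state by case (B). The finite modifications $\sigma^{L,\pm}$ therefore have unique states $\nu^{L,\pm}$ as well.

Regard all these measures as laws of $Q$. Since $J\ge0$, the conditional law of $Q_x$ increases with $\sigma_x$ and with the other $Q_y$. With equal boundary values, the finite-volume measures are therefore stochastically ordered in the same way as their sign patterns [17]. Drawing the boundary values from any $\nu\in\mathcal G(\sigma)$ and passing to infinite volume gives

$$
\nu^{L,-}\preceq\nu\preceq\nu^{L,+}.
$$

Let $\nu^-\preceq\nu^+$ be limits along a subsequence $L\to\infty$. Both belong to $\mathcal G(\sigma)$. By (16) and the continuity of $o_x$, they give the same expectation to $g(f_x)$ for every $x$.

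The quantity $g(f_x)$ is strictly monotone in $\sum_yJ_{xy}Q_y$. In an ordered coupling of $\nu^-$ and $\nu^+$, the two values of $Q_y$ must therefore agree at every neighbor $y$ of $x$. Every mode has a neighbor, so $\nu^-=\nu=\nu^+$.

It is thus sufficient to find one sign pattern with more than one amplitude state.

### B. Ordering of the amplitudes

Let each cell contain one linking mode and $N\ge0$ inner modes. The only couplings between cells join the linking modes of adjacent cells and have strength $j>0$.

Give the linking mode of cell $\mathbf n$ the sign $(-1)^{|\mathbf n|}$, where $|\mathbf n|=n_1+\dots+n_d$. Give the inner modes the opposite sign. The amplitude energy is then translation invariant:

$$
\sum_{\mathbf n}U(r_{\mathbf n})+j\sum_{\langle\mathbf{nm}\rangle}t_{\mathbf n}t_{\mathbf m}
=\frac1d\sum_{\langle\mathbf{nm}\rangle}\Big[\frac{U(r_{\mathbf n})+U(r_{\mathbf m})}2+dj\,t_{\mathbf n}t_{\mathbf m}\Big]. \tag{17}
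$$

Here $U$ is the energy of one cell and $t$ is its linking amplitude. Let $G(t)$ be the minimum of $U$ over the inner amplitudes, and put

$$
V(t,t')=\tfrac12[G(t)+G(t')]+dj\,tt',\qquad V_0=\min V .
$$

It will be shown that the amplitude state is not unique at low $T$ if

$$
V_0<\min_tV(t,t). \tag{18}
$$

Under (18), the minimizers of $V$ form a compact set off the diagonal. Let $(t,t')$ and $(s,s')$ be minimizers with $t>t'$ and $s>s'$. If $t\le s'$, then

$$
V(s,t')+V(t,s')=2V_0-dj\,(s-t)(s'-t')<2V_0,
$$

which is impossible. Every larger entry of a minimizer thus exceeds every smaller entry, and a number $\tau$ strictly separates them.

Call an edge bad if its two linking amplitudes lie on the same side of $\tau$. On a bad edge the bracket in (17) exceeds $V_0$ by a fixed positive amount.

On a torus of even side, the measure is reflection positive in the coordinate planes through cells. The chessboard estimate [18] therefore applies. It bounds the probability that $k$ given unit cubes show reflected copies of an event by the probability that all cubes do so, raised to the power $k/|\Lambda|$. Here $|\Lambda|$ is the number of cells.

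Take as the event that one specified edge of the cube is bad. If all cubes show it, a fraction $1/(d2^{d-1})$ of all edges is bad. The energy is then at least $|\Lambda|(V_0+2\epsilon)$, with a fixed $\epsilon>0$. Splitting off the Boltzmann factor at $\beta=1$ bounds the corresponding integral by

$$
C^{|\Lambda|}e^{-\beta|\Lambda|(V_0+2\epsilon)} .
$$

Integration over a small neighborhood of an alternating minimizer bounds the partition function from below by

$$
C^{-|\Lambda|}e^{-\beta|\Lambda|(V_0+\epsilon)} .
$$

After summing over the choice of edges, the probability that $k$ given cubes all contain a bad edge is at most $(Ce^{-\beta\epsilon})^k$.

The bad edges are exactly the domain walls of the variables

$$
\phi_{\mathbf n}=(-1)^{|\mathbf n|}\,\mathrm{sign}(t_{\mathbf n}-\tau).
$$

For $d\ge2$ and low $T$, the Peierls argument now gives $\langle\phi_{\mathbf 0}\phi_{\mathbf n}\rangle\ge1/2$, uniformly in $\mathbf n$ and in the torus.

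A limiting state is translation invariant in the amplitudes. It therefore has $\langle\phi_{\mathbf 0}\rangle\langle\phi_{\mathbf n}\rangle\le0$ for odd $|\mathbf n|$. Its correlations do not decay, so it is not extremal, and $\mathcal G(\sigma)$ contains more than one state.

### C. The two examples

For the nearest neighbor model, $N=0$, $G=W$ and $dj=\kappa/2$. Then

$$
V(1,0)=-\tfrac18,\qquad \min_tV(t,t)=-\tfrac14(1-\kappa)_+^2 .
$$

Condition (18) holds for $\kappa>1-1/\sqrt2$. This proves Theorem 2(b).

For part (a), let $\kappa>\kappa_*$ and $R=\sqrt{1+\kappa}$, so that $f_*/R<\kappa$. For a small $\epsilon>0$ put $B=(f_*-\epsilon)/R$. Choose the couplings

- $B/N$ between the linking mode and each inner mode of its cell;
- $(\kappa-B/N)/(N-1)$ between any two inner modes of a cell;
- $j=(\kappa-B)/2d$ between adjacent linking modes.

All row sums equal $\kappa$. The inner amplitudes $s_i$ satisfy $\sum_{i<k}s_is_k\le\frac{N-1}2\sum_is_i^2$, with equality when they all coincide. Hence

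$$
G(t)=W(t)+N\min_{s\ge0}\Big[W(s)-\tfrac12\Big(\kappa-\frac BN\Big)s^2+\frac{Bts}N\Big].
$$

As $N\to\infty$, any minimizer $s_N(t)$ tends to $R$, uniformly for $0\le t\le2$. Using each of $s_N(t)$ and $s_N(0)$ as a trial value for the other gives

$$
Bt\,s_N(t)\le G(t)-G(0)-W(t)\le Bt\,s_N(0).
$$

With $t_*=\sqrt{2/3}$, one has $W(t)+f_*t=\frac14t(t-t_*)^2(t+2t_*)$. For large $N$ and $0\le t\le2$, it follows that

$$
G(t)-G(0)=\tfrac14t(t-t_*)^2(t+2t_*)-\epsilon_t\,t,\qquad \tfrac12\epsilon\le\epsilon_t\le\tfrac32\epsilon .
$$

For $t\ge2$, $G(t)-G(0)\ge W(t)>0$. Thus $\delta=G(0)-\min G$ lies in $(0,3\epsilon]$. If $\epsilon$ is small, then also $G\ge G(0)$ on $[0,1/2]$.

Pairing $t=0$ with a minimizer of $G$ gives $V_0\le\min G+\delta/2$. On the diagonal,

$$
V(t,t)\ge\min G+\delta\quad(t\le\tfrac12),\qquad V(t,t)\ge\min G+\tfrac14dj\quad(t\ge\tfrac12).
$$

The quantity $dj$ exceeds $(\kappa-f_*/R)/2>0$ for every $\epsilon$. Hence (18) holds when $\epsilon$ is small and $N$ is large. This completes the proof of Theorem 2. ∎

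## VII. Conclusions

For double-well modes with harmonic couplings, the passage to pseudo spins can be made exact. The resulting Hamiltonian has the symmetry of the crystal and reproduces all of its phases. The pair Hamiltonian of ref. [4] is its leading term, with a relative error of order $\kappa$. For small $\kappa$ the equivalence holds at all temperatures, including those of the phase transitions.

At low temperatures, $\kappa_*=(\sqrt3-1)/3$ is the optimal bound on the coupling strength that guarantees a pseudo spin Hamiltonian for all lattices. Above it, some of the amplitudes can collapse at fixed signs and develop an order of their own.

Some questions remain open. The constants $T_0$ and $\kappa_0$ have not been evaluated, and the case $\kappa=\kappa_*$ is not decided. A particular lattice may keep a Hamiltonian beyond $\kappa_*$; for the nearest neighbor model the interval from $0.244$ to $0.293$ is left open. Theorem 2 rests on atypical sign patterns, so it does not exclude approximate descriptions of typical configurations. Anharmonic couplings between different modes have not been treated.
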